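\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Permanent chimera states in a neural network with Proportional-Integral-Derivative coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a ring of $N$ identical cells, each made of three Hopfield neurons, joined by a Proportional-Integral-Derivative (PID) coupling. Abdoulaye et al.\ observed chimera states in this network in finite-time simulations of fifty cells. We prove that it has attracting chimera states that never collapse, for arbitrarily large $N$. For intra-cell coupling $5\le\epsilon\le8$ and weak gains, the integral term lets each cell either fire or rest in one of two states that an isolated cell does not have. All $3^N$ resulting patterns are attracting. For an open cone of gains, clusters of firing cells lock in phase at a frequency that depends on their size, so that synchronized and drifting oscillators coexist. For gains of any size and $\epsilon\ge2.46$, a passivity argument gives exponentially many stable equilibria, including stationary chimeras and multichimeras. These equilibria survive linear augmentation. With the control parameters reported to give monostability, more than $9\times10^{12}$ of them remain at $\epsilon=4$. No simulation is used.
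\end{abstract}

\maketitle

\section{Introduction}

Nonlinear dynamics offers a common language for collective behavior in physical, technological and living systems. In neuroscience, the balance between synchronization and desynchronization is central to the study of epilepsy \cite{jiruska}, and partial synchrony has been proposed as a way of organizing cognitive activity \cite{bansal}.

The best known form of partial synchrony is the chimera state, in which identical units split into coherent and incoherent groups \cite{kuramoto,abrams,panaggio}. Simulations cannot decide whether such a state is permanent, and in finite rings of phase oscillators it is often a long transient \cite{wolfrum}. Ashwin and Burylko \cite{ashwin} defined weak chimeras, in which some oscillators share a frequency and others do not. Attracting examples have been constructed in small or modular networks of phase oscillators \cite{ashwin,bick}. MacKay and Sepulchre \cite{mackay} proved that arbitrary stationary patterns persist under weak coupling when the units are already bistable. Mixtures of oscillating and arrested units \cite{singh,dutta} and stationary ``chimera death'' patterns \cite{zakharova} have been studied mainly numerically. In Ref.~\cite{singh}, a coupling current holds relaxation oscillators on opposite branches, a mechanism related to ours.

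PID coupling represents the resistive, inductive and capacitive properties of the medium between units. In control theory it is used to enforce consensus \cite{burbano}. Abdoulaye et al.\ \cite{source} applied it to a ring of Hopfield cells \cite{hopfield}. They reported chimeras, multichimeras and multistability, and concluded that linear augmentation \cite{sharma} makes the network monostable. Their evidence consists of integrations of fifty cells over $1000$ time units. We know of no proof of any of these properties.

In this paper, we keep their equations, weights and activation slopes. We prove that permanent chimeras exist, that their spatial pattern can be prescribed, and that the number of attractors grows exponentially with $N$. Unlike in Ref.~\cite{mackay}, the resting states are absent from the isolated cell: an arbitrarily weak integral term creates them. We also show that the reported control does not give monostability in general.

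The paper is organized as follows. Section~\ref{model} presents the model and its conserved quantity. Section~\ref{results} treats chimera states, then multistability and its control. Section~\ref{conclusion} concludes. \ref{appA} contains the estimates for a single cell, and \ref{appB} evaluates the usual chimera indicators.

\section{Model}\label{model}

A cell has state $x=(u,v,w)$. It receives a current $I$ through its third neuron:
\begin{equation}\label{cell}
\dot x=-x+\epsilon W\tanh x+Ie_3,\qquad
W=\begin{pmatrix}2&-1.2&0.48\\3.6&1.7&1.076\\-9&0&0\end{pmatrix}.
\end{equation}
The $N$ cells lie on a ring, with $q$ neighbors on each side and $1\le q<N/2$. The Laplacian
\[
(Lw)_i=w_i-\frac1{2q}\sum_{0<|j-i|\le q}w_j
\]
is symmetric and positive semidefinite, and its kernel consists of the constant vectors. With PID coupling and linear augmentation, the currents are
\begin{equation}\label{net}
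\begin{gathered}
I=z-\sigma_PLw-\sigma_DL\dot w+\alpha y,\qquad \dot z=-\sigma_ILw,\\
\dot y_i=-sy_i-\alpha(w_i-b).
\end{gathered}
\end{equation}
Here $z_i$ is the net inductor current entering cell $i$. We assume $\sigma_I>0$, $\sigma_P,\sigma_D\ge0$ and $s>0$. The uncontrolled network has $\alpha=0$, and $y$ is then dropped.

Ref.~\cite{source} uses $x_{4,i}=\dot w_i$ in place of $z_i$. The two descriptions are related by the invertible change of variables
\[
z=(1+\sigma_DL)x_4+(1+\sigma_PL)w+9\epsilon\tanh u-\alpha y .
\]
(In the augmented equation of Ref.~\cite{source}, we read $x_{3,\ell}$ for the misprinted $x_{4,\ell}$ in the integral term.) The mean
\[
C=\frac1N\sum_iz_i
\]
is conserved. Random initial values of $x_4$ select a value of $C$, while a closed circuit has $C=0$. We always count attractors within one level set of $C$, so this conservation law does not inflate the count.

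\section{Analytical results}\label{results}

\subsection{Chimera states}

We first describe one cell under a constant current. For $\epsilon>1/2$, put $u_c=\operatorname{arccosh}\sqrt{2\epsilon}$ and
\[
\Phi(\epsilon)=\max_{u\ge0}\,(2\epsilon\tanh u-u)=\sqrt{2\epsilon(2\epsilon-1)}-u_c .
\]
The ratio $\Phi/\epsilon$ is increasing. It equals $1.2$ at some $\epsilon_0\in(2.45,2.46)$ and $1.68$ at some $\epsilon_1\in(8.04,8.05)$. For $\epsilon_0<\epsilon<\epsilon_1$, define $m_0$ by $0.48\tanh m_0=\Phi/\epsilon-1.2$. For $\epsilon\ge\epsilon_1$, put $m_0=\infty$.

\begin{lemma}\label{rest}
Let $\epsilon>\epsilon_0$ and $|m|<m_0$. With $w$ held at $m$, the $(u,v)$ equations have one equilibrium with $u=u_+(m)>u_c$ and one with $u=u_-(m)=-u_+(-m)$. Both are exponentially stable and smooth in $m$. At each of them, the transfer function $\chi(\lambda)$ from $w$ to $9\epsilon\tanh u$ satisfies $\Real\chi\ge0$ for $\Real\lambda\ge0$.
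\end{lemma}

\begin{proof}
By symmetry it suffices to treat $u\ge u_c$, where $\tanh u>0.89$. Any solution of $\dot v=0$ is then positive, and hence exceeds $2.1\epsilon$. Therefore $r=\epsilon\sech^2v<10^{-3}$, and the solution $v(u)$ is unique and increasing. Along it, $\dot u$ is strictly decreasing in $u$ and tends to $-\infty$. At $u_c$ it is at least $\Phi-1.2\epsilon-0.48\epsilon|\tanh m|>0$. This gives the equilibrium.

With $p=\epsilon\sech^2u<1/2$, linearization yields
\[
\chi=4.32\,\epsilon p\sech^2m\;\frac{\lambda+d}{\Delta(\lambda)},\qquad d=1-4.39r,
\]
where
\[
\Delta=(\lambda+1-2p)(\lambda+1-1.7r)+4.32pr=\lambda^2+d_1\lambda+d_0 .
\]
Since $d_0>0$ and $d_1>d>0$, the equilibrium is stable. At $\lambda=i\omega$, the real part of $(\lambda+d)/\Delta$ is $(dd_0+(d_1-d)\omega^2)/|\Delta|^2>0$. The minimum principle extends the inequality to the right half-plane.
\end{proof}

Under the current $c=m+9\epsilon\tanh u_\pm(m)$, the full cell thus has an equilibrium with $w=m$. It is exponentially stable, because $\lambda+1+\chi(\lambda)$ has no zero with $\Real\lambda\ge0$. Moreover $dc/dm=1+\chi(0)>0$. For $m=0$ we denote these \emph{quiescent states} by $\pm x_*=\pm(u_*,v_*,0)$. Their currents are $\pm9\epsilon a_*$, where $a_*=\tanh u_*$.

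The \emph{firing state} is given by the next lemma, proved in \ref{appA}. Recall that a hyperbolic attracting cycle has a smooth asymptotic phase $\theta(x)$, with $\dot\theta=1$ along the flow \cite{guck}.

\begin{lemma}\label{cycle}
Let $5\le\epsilon\le8$ and $I=0$. The cell has a hyperbolic attracting cycle $\Gamma$ of period $2T$, with $x_\Gamma(t+T)=-x_\Gamma(t)$. On it, $u$ has two simple zeros per period. Furthermore:
\begin{itemize}
\item[(i)] the mean $m(c)$ of $w$ on the continued cycle under a constant current $c$ satisfies $m(0)=0$ and $m'(0)>1$;
\item[(ii)] the phase response $\mathcal R(t)=\partial_w\theta(x_\Gamma(t))$ satisfies $\int_0^{2T}\mathcal R\,w_\Gamma\,dt>0$.
\end{itemize}
\end{lemma}

A \emph{word} $\ell\in\{-1,0,1\}^N$ assigns the state $\Gamma$ to the cells with $\ell_i=0$ and the state $\ell_ix_*$ to the others. A \emph{cluster} is a set of firing cells that are all neighbors of each other and have no other firing neighbor. An example is a run of at most $q+1$ firing cells with $q$ quiescent cells on each side.

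Let $\psi_\Gamma$ be the zero-mean primitive of $w_\Gamma$, and define the interaction function
\[
H(\varphi)=\frac1{2T}\int_0^{2T}\mathcal R(t)\,\big(\sigma_I\psi_\Gamma+\sigma_Pw_\Gamma+\sigma_D\dot w_\Gamma\big)(t+\varphi)\,dt .
\]
Let $\mathcal K$ be the open cone of positive gains for which $H'(0)>0$ and $H(0)\ne0$. By Lemma~\ref{cycle}(ii), the coefficient of $\sigma_I$ in $H'(0)$ is positive, and so is the coefficient of $\sigma_P$ in $H(0)$. Hence $\mathcal K$ contains all positive gains with $\sigma_P/\sigma_I$ and $\sigma_D/\sigma_I$ small, except those in one plane. We write $\sigma=\max(\sigma_P,\sigma_I,\sigma_D)$.

\begin{theorem}\label{main}
Let $5\le\epsilon\le8$ and $\alpha=0$, and fix any $N$ and $q$.
\begin{itemize}
\item[(a)] For all sufficiently small $\sigma$, every word $\ell$ has an open, forward invariant set $U_\ell$ in which each cell stays within $O(\sigma)$ of its assigned state. These sets are disjoint. The set $U_\ell$ contains a nonempty compact attracting set of the level $C_\ell=9\epsilon a_*\sum_i\ell_i/N$. In particular, the level $C=0$ has at least $3^N/(2N+1)$ disjoint attracting sets.
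\item[(b)] Suppose that the gains lie on a fixed ray of $\mathcal K$ and that $\sigma$ is sufficiently small. Then $U_\ell$ has an open subset, meeting the level $C_\ell$, from which the phases within each cluster stay $O(\sigma)$-close for all $t\ge0$. A cluster of $n$ cells fires at the rate
\begin{equation}\label{rate}
\Omega_n=\frac1{2T}\Big[1-H(0)+\frac{n-1}{2q}H(0)\Big]+O(\sigma^2).
\end{equation}
This estimate holds for both the upper and lower long-time rates. Clusters of different sizes therefore drift apart linearly in time.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Put $c_i=9\epsilon a_*\ell_i$. By Lemmas~\ref{rest} and \ref{cycle}, the state assigned to cell $i$ continues to a hyperbolic attractor for constant currents $c'$ near $c_i$. Its mean voltage $m_i(c')$ satisfies $m_i(c_i)=0$ and $m_i'(c_i)>0$.

Near this attractor there is a smooth function $\psi_i(x,c')$ whose derivative along the flow with current $c'$ equals $w-m_i(c')$. On the attractor, take the zero-mean primitive of $w-m_i$, which is zero at an equilibrium. Elsewhere, let $\hat x$ be the point of the attractor with the same asymptotic phase as $x$, and put
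\[
\psi_i(x,c')=\psi_i(\hat x,c')-\int_0^\infty\big(w(t)-\hat w(t)\big)\,dt .
\]
The integral and its derivatives converge exponentially.

We work in a fixed small neighborhood of the assigned states and of $z=c$. There $I=z+O(\sigma)$ and $\dot z=O(\sigma)$. Along the network flow, $\psi_i=\psi_i(x_i,z_i)$ therefore satisfies $\dot\psi_i=w_i-m_i(z_i)+O(\sigma)$. The corrected variable $\zeta=z-c+\sigma_IL\psi$ then obeys
\begin{equation}\label{slow}
\dot\zeta=-\sigma_IL\big[m(c+\zeta)+O(\sigma)\big].
\end{equation}
Its mean $\bar\zeta=C-C_\ell$ is constant. Take $|\bar\zeta|<\sigma$, and put $\zeta^\perp=\zeta-\bar\zeta(1,\dots,1)$. Let $E=\zeta^{\mathsf T}L^+\zeta$, where $L^+$ is the pseudo-inverse. Then $E$ is comparable with $|\zeta^\perp|^2$. Since every $m_i'(c_i)$ is positive, there is $\kappa_0>0$ with
\[
\dot E\le-2\sigma_I\big(\kappa_0|\zeta^\perp|^2-O(\sigma)|\zeta^\perp|\big).
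\]
So $\dot E<0$ on $E=R_1^2\sigma^2$, for a large constant $R_1$ independent of the gains.

Where $E\le R_1^2\sigma^2$, we have $I_i-c_i=O(\sigma)$. Each assigned state has a smooth Lyapunov function $V_i$, comparable with the squared distance to it. After decreasing $\kappa_0$ if necessary,
\[
\dot V_i\le-\kappa_0V_i+O(\sigma)\sqrt{V_i}.
\]
So $\dot V_i<0$ on $V_i=R_2^2\sigma^2$, for a large constant $R_2$. Define
\[
U_\ell=\{\,|\bar\zeta|<\sigma,\ E<R_1^2\sigma^2,\ V_i<R_2^2\sigma^2\text{ for all }i\,\}.
\]
For $R_1$ large, this set contains the assigned states with $z=c$. For $\sigma$ small, it lies in the fixed neighborhood. Within each level, the flow enters it strictly across its boundary, so the forward images of its closure intersect in a compact attracting set.

Different words give disjoint sets, because $z=c+O(\sigma)$. The value $0$ is the most frequent of the $2N+1$ values of $\sum_i\ell_i$, which gives the count.

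(b) We use phase reduction \cite{hoppensteadt}, keeping track of the errors. In $U_\ell$, the phase $\theta_i=\theta(x_i)$ of a firing cell satisfies
\[
\dot\theta_i=1+\mathcal R(\theta_i)\big[\zeta-L(\sigma_I\psi+\sigma_Pw+\sigma_D\dot w)\big]_i+O(\sigma^2).
\]
Consider the vector to which $L$ is applied. Its entry at a quiescent cell is $O(\sigma^2)$. Its entry at a firing cell $j$ equals its value on $\Gamma$ at phase $\theta_j$, up to $O(\sigma^2)$.

By Eq.~\eqref{slow}, $\dot\zeta=O(\sigma^2)$. Also, $\mathcal R$ has zero mean, because $\mathcal R(t+T)=-\mathcal R(t)$. Integration over one period therefore gives
\begin{equation}\label{avg}
\frac{\theta_i(t+2T)-\theta_i(t)}{2T}=1-H(0)+\frac1{2q}\sum_jH(\theta_j-\theta_i)+O(\sigma^2),
\end{equation}
where $j$ runs over the firing neighbors of $i$.

Let $i$ and $k$ belong to one cluster, and put $D=\theta_i-\theta_k$. Subtracting their equations and using the mean value theorem, we get
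\[
D(t+2T)=\Big(1-\frac Tq\sum_{j\in\text{cluster}}H'(\varphi_j)\Big)D(t)+O(\sigma^2).
\]
Here $|\varphi_j|$ is at most the phase spread of the cluster. On the chosen ray, $H'$ is bounded below by a positive multiple of $\sigma$ on a fixed interval around $0$.

Hence, for a large constant $R_3$, the time-$2T$ map preserves the open condition that every cluster has spread less than $R_3\sigma$. Within a period the spread changes by $O(\sigma)$. Eq.~\eqref{avg} now gives Eq.~\eqref{rate}. Finally, $H(0)$ is a nonzero multiple of $\sigma$ on the ray, so the rates are distinct.
\end{proof}

Part (b) gives weak chimeras in the sense of Ref.~\cite{ashwin}, among cells that oscillate with full amplitude. The quiescent cells divide the homogeneous ring into modules, which in the modular examples of Ref.~\cite{ashwin} are built into the graph. For $N=50$ and $q=2$, the word
\[
000\,{+}{-}\,00\,{+}{-}\,0\,({+}{-})^{20}
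\]
lies on the level $C=0$. It has a synchronized triple, a synchronized pair and a single cell, firing at three different rates.

When $q$ is proportional to $N$, a cluster of $q+1$ cells is a coherent oscillating domain that fills a fixed fraction of the ring. By Eq.~\eqref{avg}, every firing cell with fewer than $q|H(0)|/\max|H|$ firing neighbors drifts relative to this domain. The values of the usual chimera indicators can also be prescribed (see \ref{appB}).

The integral term is essential. Suppose that $|I|\le4\epsilon$ and that $u\ge2$ for all time. Eq.~\eqref{cell} then gives eventually $v\ge1.5\epsilon$ and $w\le-4\epsilon$. By Eq.~\eqref{descent} below, $\dot u\le-0.01$, a contradiction. So for $5\le\epsilon\le8$, no cell can be quiescent in isolation or under weak resistive and capacitive currents alone.

\subsection{Dependence on the initial conditions}

\subsubsection{Multistability}

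For words without firing cells, no smallness of the gains is needed. We include the augmentation from the start, and put $I_0=C+\alpha^2b/s$.

\begin{theorem}\label{static}
Let $\epsilon>\epsilon_0$, with arbitrary gains and control parameters. Suppose that an integer $0\le k\le N$ satisfies
\begin{equation}\label{cond}
\big|I_0-9\epsilon a_*(2k/N-1)\big|<(1+\alpha^2/s)\,m_0 .
\end{equation}
Then there is $m\in(-m_0,m_0)$ with the following property. For each word $\ell\in\{-1,1\}^N$ with $k$ positive letters, the level $C$ contains an equilibrium with $w_i=m$ and $u_i=u_{\ell_i}(m)$. All these $\binom Nk$ equilibria are exponentially stable within the level.
\end{theorem}

\begin{proof}
Take $w_i=m$, $y_i=\alpha(b-m)/s$ and $z_i=m+9\epsilon\tanh u_{\ell_i}(m)-\alpha y_i$. This is an equilibrium. It lies on the level $C$ exactly when
\[
(1+\alpha^2/s)\,m+\frac{9\epsilon}N\sum_i\tanh u_{\ell_i}(m)=I_0 .
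\]
The left side equals $9\epsilon a_*(2k/N-1)$ at $m=0$. Its slope is at least $1+\alpha^2/s$, because $\chi(0)\ge0$. So Eq.~\eqref{cond} provides a solution.

Consider an eigenvector tangent to the level, with eigenvalue $\lambda$ and $\Real\lambda\ge0$. Eliminating $\delta u$, $\delta v$ and $\delta y$ gives $\lambda\,\delta z=-\sigma_IL\,\delta w$ and
\[
\Big[\lambda+1+\frac{\alpha^2}{\lambda+s}+\chi_i(\lambda)\Big]\delta w_i+(\sigma_D\lambda+\sigma_P)(L\,\delta w)_i=\delta z_i .
\]
By Lemma~\ref{rest}, the bracket has real part at least $1$.

If $\lambda\ne0$, substitute for $\delta z$, multiply by $\overline{\delta w_i}$ and sum over $i$. Since $\Real(\sigma_D\lambda+\sigma_P+\sigma_I/\lambda)\ge0$, the real part of the result forces $\delta w=0$.

If $\lambda=0$, then $\delta w$ is constant. Summing over $i$ and using $\sum_i\delta z_i=0$ again gives $\delta w=0$.

In both cases all other components vanish too. So no such eigenvector exists.
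\end{proof}

For $N=50$, $\alpha=0$ and $C=0$, this gives $\binom{50}{25}>10^{14}$ stable equilibria whenever $\epsilon\ge2.46$. This covers the gains $\sigma_P=1.54$, $\sigma_I=0.01$, $\sigma_D=0.03$ and the range $\epsilon>4$, where Ref.~\cite{source} reports phase synchronization. That synchronization therefore cannot be globally attracting.

\subsubsection{Control of the multistable behavior}

In the proof above, the augmentation acts as a constant bias together with one more passive branch. The passive branch cannot destabilize these equilibria, which limits what the control can achieve.

\begin{corollary}\label{control}
The following statements hold for all gains.
\begin{itemize}
\item[(a)] Let $\epsilon>\epsilon_0$ and $|I_0|<9\epsilon a_*$, and put $p=\frac12\big(1+I_0/(9\epsilon a_*)\big)$. As $N\to\infty$, the level $C$ has at least $\big(p^{-p}(1-p)^{p-1}\big)^{N+o(N)}$ stable equilibria.
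\item[(b)] If $\epsilon\ge\epsilon_1$, every level has at least $2^N$ stable equilibria, whatever $\alpha$, $s$ and $b$ are.
\item[(c)] Let $N=50$, $\epsilon=4$, $s=0.5$, $b=8.9759$ and $C=0$. There are at least $\binom{50}{31}>3\times10^{13}$ stable equilibria for $\alpha=0.7$, and at least $\binom{50}{33}>9\times10^{12}$ for $\alpha=0.8$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), take the integer $k$ nearest to $pN$ and use Stirling's formula. For (b), $m_0=\infty$, so every $k$ is allowed.

For (c), we have $m_0>0.56$. Also $u_*>3$, because $4(2\tanh3-1.2)>3$, so $0.995<a_*<1$. For $\alpha=0.7$ and $k=31$, Eq.~\eqref{cond} compares $I_0=8.796\ldots$ with $8.64a_*$. For $\alpha=0.8$ and $k=33$, it compares $I_0=11.489\ldots$ with $11.52a_*$. Both differences are below $0.21$.
\end{proof}

The values of $\alpha$, $s$ and $b$ in (c) are those for which Ref.~\cite{source} inferred monostability from two sets of initial conditions. Their two trajectories may well agree, but at $\epsilon=4$ the network is not monostable. By (a), a control that works for large rings must satisfy $|C+\alpha^2b/s|\ge9\epsilon a_*$. For $\epsilon=4$, $C=0$ and these $s$ and $b$, this requires $|\alpha|>1.41$.

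\section{Conclusion}\label{conclusion}

The PID-coupled Hopfield ring has permanent chimera states at arbitrarily large sizes. The integral term equalizes the mean voltages of the cells, and this can be done with three different currents per cell. Every arrangement of the three states is attracting at weak coupling. For suitable gains, firing clusters synchronize internally and drift relative to clusters of other sizes. The stationary arrangements are stable at all gains, and linear augmentation leaves exponentially many of them unless its bias is large.

These results have limits. Theorem~\ref{main} needs small gains, and its threshold is not explicit and may depend on $N$ and $q$. Its chimeras contain quiescent cells, whose inductor currents must start near $\pm9\epsilon a_*$. We do not prove that the particular oscillating patterns simulated in Ref.~\cite{source} at $\sigma_P=1.54$ are permanent. That question, and the relative sizes of the basins, remain open.

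\appendix

\section{Limit cycle of the isolated cell}\label{appA}

We prove Lemma~\ref{cycle}. Throughout, $5\le\epsilon\le8$. Decimal bounds are values of elementary functions, rounded in the safe direction. We often use $1-|\tanh x|\le2e^{-2|x|}$ and $\sech^2x\le4e^{-2|x|}$. The resulting error bounds are largest at $\epsilon=5$.

\subsection{One half-cycle}

Put $(X,Y,Z)=x/\epsilon$ and $(a_1,a_2,a_3)=\tanh x$. Write $x=\epsilon Wh+\epsilon\gamma e_3$, where $\dot\gamma=-\gamma+I/\epsilon$. Then $\dot h=-h+a$, so the cube $[-1,1]^3$ is invariant for $h$. In this subsection, $\gamma=0$.

Start at $t=0$ with $u=0$, $h_2=-1+\xi_2$ and $h_3=1-\xi_3$, where $\xi\in[0,0.05]^2$. As for piecewise linear networks \cite{glass}, it is convenient to use the time $\tau=e^t$. Define
\[
k_1=\tau(1-h_1),\qquad k_2=\tau(1-h_2),\qquad k_3=\tau(1+h_3).
\]
Their $\tau$-derivatives are $1-a_1$, $1-a_2$ and $1+a_3$. Their initial values are $1.84-0.6\xi_2-0.24\xi_3$, $2-\xi_2$ and $2-\xi_3$. We have
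\begin{equation}\label{coords}
\tau X=0.32\tau+K,\quad \tau Y=4.224\tau-1.7k_2-K_1,\quad \tau Z=9(k_1-\tau),
\end{equation}
where
\[
K=1.2k_2+K_0,\qquad K_0=0.48k_3-2k_1,\qquad K_1=3.6k_1-1.076k_3 .
\]

\emph{Stage 1: $1\le\tau\le1.5$.} Initially $k_1\ge1.798$ and $Y\le-3.455$. As long as $v\le-4$, we have $d(\tau Y)/d\tau\le2.98$. So throughout this stage,
\[
Y\le2.98-6.435/\tau\le-1.31,\qquad Z\ge1.78 .
\]
Hence $d(\tau X)/d\tau\ge1.679+2a_1$. Using $\tau X$ as the integration variable, with $u\ge\epsilon\tau X/1.5$, gives
\[
k_1(1.5)-k_1(1)\le\frac{1.5}\epsilon\int_0^1\frac{da}{(1+a)(1.679+2a)}\le\frac{0.43}\epsilon .
\]
Thus $\kappa=k_1(1.5)$ lies in $[1.798,1.926]$. At $\tau=1.5$ we get $X>1.11$. Since $k_2\le3$ and $k_3\ge2.949$ there, we also get $\tau Y\ge-2.53$.

\emph{Stage 2: until $Y=1.5$, at time $t_2=\ln\tau_2$.} Assume provisionally that $X\ge1.1$. Then $1-a_1\le3.4\times10^{-5}$ and
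\begin{equation}\label{Ydot}
\dot Y\ge2.52+1.7a_2-Y .
\end{equation}
So $d(\tau Y)/d\tau\ge0.82$, and $Y$ vanishes at some $\tau_v\le4.6$. For $0\le Y\le1.5$ we have $1.7a_2\ge Y$, so $\dot Y\ge2.52$. It follows that $\tau_2\le8.4$ and $\kappa\le k_1\le\kappa':=\kappa+0.001$.

By Eq.~\eqref{coords}, the third neuron satisfies:
\begin{itemize}
\item $w\ge9\epsilon(\kappa-\tau)/\kappa$ on $[1.5,\kappa]$;
\item $w\le-7.2\epsilon(\tau-\kappa')/\kappa'$ on $[\kappa',1.25\kappa']$;
\item $w\le-1.8\epsilon$ afterwards.
\end{itemize}
Since $\int_0^\infty(1-\tanh\lambda t)\,dt=(\ln2)/\lambda$, we obtain $|k_3-2\kappa+\xi_3|\le0.04$ for $\tau\ge\kappa$. The upper bound on $k_3$ also holds earlier. Hence $K_1\ge1.448\kappa-0.044$ throughout this stage, and for $\tau\ge\kappa$,
\[
K_1\le2.9,\qquad -2.05\le K_0<0,\qquad k_3\le3.9 .
\]

For $\tau\le\tau_v$, Eq.~\eqref{Ydot} gives
\[
2\tau-k_2\le0.051+\frac\tau\epsilon\int_{-1}^0\frac{da}{(1-a)(2.52+1.7a)}\le0.051+0.087\tau .
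\]
Therefore $Y\le0.972-(1.448\kappa-0.131)/\tau$ on $[1.5,\tau_v]$. This yields $\tau_v\ge2.54$ and $k_2(\tau_v)\ge4.8$. At the earlier time $\tau_w=e^{t_w}:=1.2\kappa'\le2.32$, it yields $Y\le-0.17$. Note that $Z\le-1.5$ from $\tau_w$ on.

On $[\tau_v,\tau_2]$ we conclude that
\begin{equation}\label{ratios}
K\ge3.7,\qquad |K_0|\le0.56K,\qquad k_2\le1.3K,\qquad k_3\le1.06K .
\end{equation}
There, $(4.224-Y)\tau=K_1+1.7k_2\le3K$. So $K/\tau\ge0.9$ and $X\ge1.22$. On $[1.5,\tau_v]$ we have $\dot X\ge1.5-X$. The provisional assumption therefore never fails.

At the end of this stage, $\tau_2=(K_1+1.7k_2)/2.724\ge3.9$ and $Z<-4$. The value $K_*=K(\tau_2)$ satisfies $K_*\le2.4\tau_2\le21$.

\emph{Stage 3: until $u=0$, at time $T=\ln\tau_T$.} Write $\dot u=-g(u)+\epsilon\eta$, where
\[
g=u+1.68\epsilon-2\epsilon\tanh u,\qquad \eta=1.2(1-a_2)+0.48(1+a_3)\ge0 .
\]
The minimum of $g$ on $u\ge0$ is $1.68\epsilon-\Phi(\epsilon)$, which is concave in $\epsilon$. It exceeds $0.73$ at $\epsilon=5$ and $0.0115$ at $\epsilon=8$. Hence it exceeds the convex function $0.72\cdot4^{5-\epsilon}$. While $u\ge0$, $Y\ge1.5$ and $Z\le-4$, it follows that
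\begin{equation}\label{descent}
\dot u\le-0.7\cdot4^{5-\epsilon}\le-0.01 .
\end{equation}
Since $u<30$, this stage lasts less than $3000$ time units.

To bound its duration from below, we use $\dot u\ge-g$. For $u\ge3$ we have $g\le u-0.31\epsilon$, so reaching $u=3$ takes at least $\ln(3.44K_*/\tau_2)$. The Cauchy--Schwarz inequality and direct integration of $g$ give
\[
\int_1^3\frac{du}g\ge\frac4{4-0.391\epsilon}\ge1.95,\qquad
\int_0^3\frac{du}g\ge\frac4{4-0.391\epsilon}+\frac1{0.5+0.813\epsilon}\ge2.17 .
\]
Both lower bounds increase with $\epsilon$. Thus $\tau\ge24K_*$ once $u\le1$, and $\tau_T\ge30K_*\ge111$.

It remains to check that $Y\ge1.5$ and $Z\le-4$ persist. While $u\ge1$, we have $\dot Y>0$ at $Y=1.5$ and $\dot Z<0$ at $Z=-4$. For $0\le u\le1$, put $\tilde\xi=(k_2,k_3)/\tau$. Its entries are at most $1.3K_*/\tau+10^{-6}\le0.06$. The identities
\begin{equation}\label{YZ}
Y=1.8X+3.86h_2+0.212h_3,\qquad Z=-4.5X-5.4h_2+2.16h_3+\gamma
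\end{equation}
then give $Y>3$ and $Z<-7$.

So $u$ returns to zero transversally, at the negative of a starting point with parameter $\xi^+=\tilde\xi(T)\in[0,0.05]^2$. This defines a smooth map $\mathcal P:\xi\mapsto\xi^+$ of the square into itself.

\subsection{Linear response}

We vary $\xi$ by $\delta\xi$ and switch on $\gamma(t)$, both to first order. We use the norm $\|\delta\xi\|=|\delta\xi_2|+|\delta\xi_3|/4$ and put $\nu=\|\delta\xi\|$. Either $\gamma=0$, or $\gamma$ is \emph{admissible}, meaning that $|\gamma|\le9$ on $[0,T]$ and $\tau\gamma\ge3$ on $[0,t_w]$.

Let $A_j(t)=\int_0^t\epsilon\sech^2x_j\,dt$. Then $dA_2=da_2/\dot Y$ and $dA_3=da_3/\dot Z$. At the end of Stage 1,
\[
A_1\le2\epsilon\,\big(\kappa-k_1(1)\big)\le0.86,\qquad A_2\le1.7\times10^{-5},\qquad A_3\le1.6\times10^{-7}.
\]
During Stage 2, $A_1$ grows by at most $20e^{-11}\ln5.6\le5.8\times10^{-4}$. By Eq.~\eqref{Ydot}, $1.7A_2$ grows by at most $\ln(2.52/0.82)+1.7/2.52$. Hence $(e^{1.7A_2(t_2)}-1)/1.7\le3$.

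On $[1.5,\tau_w]$ we have $-\dot Z=Z+9a_1\ge7.49$, and $-\dot Z\le10.5$ where $|Z|\le1.5$. Also $\int_{t_w}^{t_2}\tau\,dA_3\le4\times10^{-5}$. Hence $A_3(t_2)\le0.27$ and $A_3(t_w)\ge0.19$.

The effect of the input is measured by
\[
j(t)=\int_0^t\tau\gamma\,dA_3,\qquad
B(t)=1.076\int_0^tj(t')\,e^{1.7(A_2(t)-A_2(t'))}\,dA_2(t').
\]
Write $J=j(t_w)$ and $B=B(t_2)$. Both vanish if $\gamma=0$. In the admissible case, $j\ge0$ and $J\ge0.57$. Moreover $|j-J|\le0.001J$ on $[t_w,t_2]$, and $B(t)$ is nondecreasing.

After $t_w$, the variable $v$ runs through $[-0.85,1.5\epsilon]$, where $\dot Y\le2.695+1.7a_2$. This gives
\[
e^{1.7(A_2(t_2)-A_2(t_w))}\ge\frac{2.695+1.7\cdot0.999}{2.695-1.7\cdot0.69}\ge2.8 .
\]
So $B\ge1.1J$. In both cases $0\le j\le0.91B$ on $[0,t_2]$, and $B\ge0.6$ in the admissible case.

\emph{Stages 1 and 2.} Put $n_j=\delta k_j$ and $\Delta n_j=n_j-n_j(0)$. The variational equations are
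\[
dn_1=-\delta K\,dA_1,\qquad dn_2=-(G-1.7\Delta n_2)\,dA_2,\qquad dn_3=(9n_1+\tau\gamma)\,dA_3,
\]
where
\begin{gather*}
\delta K=-2\Delta n_1+1.2\Delta n_2+0.48\Delta n_3,\\
G=3.86\,\delta\xi_2-0.212\,\delta\xi_3-3.6\Delta n_1+1.076\Delta n_3 .
\end{gather*}
Let $\rho=\int_0^{t_2}|dn_1|$. Then $\Delta n_3$ differs from $j-9A_3(0.6\,\delta\xi_2+0.24\,\delta\xi_3)$ by at most $2.5\rho$. Since $0\le9A_3\le2.5$, it follows that
\[
|\Delta n_3-j|\le2.5(\nu+\rho),\qquad |G-1.076j|\le3.9\nu+6.3\rho .
\]
Solving the linear equation for $n_2$ gives $|\Delta n_2+B(t)|\le11.7\nu+19\rho$. Therefore
\[
1.2|\Delta n_2|+0.48|\Delta n_3|\le S:=15.3\nu+24\rho+1.7B .
\]
In Stage 1, the same computation with the small values of $A_2$ and $A_3$ gives the bound $10^{-5}S$. Gronwall's inequality for $n_1$ now yields
\[
\rho\le\tfrac12S\Big[10^{-5}(e^{1.72}-1)e^{0.00116}+e^{0.00116}-1\Big]\le6.1\times10^{-4}S .
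\]
Hence $\rho\le0.01\nu+0.0011B$. At time $t_2$, using $\delta K_0=1.2\,\delta\xi_2-2\Delta n_1+0.48\Delta n_3$, we obtain
\begin{equation}\label{end2}
\begin{aligned}
|n_2|&\le12.9\nu+1.03B, & |n_3|&\le6.53\nu+0.92B,\\
|\delta K_0|&\le2.44\nu+0.45B, & |\delta K+1.2B|&\le15.6\nu+0.48B .
\end{aligned}
\end{equation}

\emph{Stage 3.} We now compare orbits at equal values of $u$. Put $\vartheta=-\delta u/\dot u$ and $r=\delta\tilde\xi+\vartheta\,d\tilde\xi/dt$. Then $\vartheta(T)=\delta T$ and $r(T)=\delta\xi^+$.

At $t_2$ we have $\dot X=-K/\tau+dK/d\tau$, with $|dK/d\tau|\le7\times10^{-5}$. So $\vartheta(t_2)$ equals $\delta K/K$ up to a relative error of $10^{-4}$. Up to errors of $2\times10^{-4}|\delta K|$,
\[
\tau_2r_2=\frac{n_2K_0-k_2\,\delta K_0}K,\qquad \tau_2r_3=n_3-\frac{k_3\,\delta K}K .
\]
Eqs.~\eqref{ratios} and \eqref{end2} give $\tau_2\|r(t_2)\|\le16.2\nu+1.9B$.

Let $\hat\delta$ denote a variation at fixed $u$. Then
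\[
\dot\vartheta=-\epsilon\,\hat\delta\eta/\dot u,\qquad
\dot r=-r+(-\hat\delta a_2,\hat\delta a_3)+\dot\vartheta\,d\tilde\xi/dt .
\]
By Eq.~\eqref{YZ}, $|\hat\delta Y|\le3.86\|r\|$ and $|\hat\delta Z|\le9\|r\|+15B$. In this stage $\sech^2v\le4e^{-3\epsilon}$, $\sech^2w\le4e^{-8\epsilon}$ and $\|d\tilde\xi/dt\|\le2.5$. With Eq.~\eqref{descent}, these bounds give
\[
|\dot\vartheta|\le2.1\times10^{-4}\|r\|+10^{-13}B,\qquad
\frac{d\|r\|}{dt}\le-0.999\|r\|+10^{-12}B .
\]
We have $\tau_T/\tau_2\ge30K_*/\tau_2$, and the right side is at most $72$. Since $72^{0.001}<1.005$ and $30K_*\ge111$, integration yields
\begin{equation}\label{contract}
\|\delta\xi^+\|\le0.15\nu+0.018B .
\end{equation}

Suppose now that $\gamma$ is admissible and that $\|\delta\xi^+\|=\nu$. Then $\nu\le0.0212B$, and Eq.~\eqref{end2} gives $\delta K\le-0.38B$. Since $K_*\le21$, we find
\[
\vartheta(t_2)\le-0.018B,\qquad \int_{t_2}^T|\dot\vartheta|\,dt\le0.0002B,\qquad \rho\le0.0014B .
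\]
The variation of $\Theta=\int_0^Ta_1\,dt$ is
\[
\delta\Theta=-\int_0^{t_2}\frac{dn_1}\tau+a_1(t_2)\vartheta(t_2)+\int_{t_2}^Ta_1\dot\vartheta\,dt .
\]
Consequently, under these two assumptions,
\begin{equation}\label{signs}
\delta T<0\qquad\text{and}\qquad\delta\Theta<0 .
\end{equation}

\subsection{Proof of Lemma~\ref{cycle}}

For $\gamma=0$, Eq.~\eqref{contract} shows that $\mathcal P$ is a contraction of the square. By the symmetry $x\mapsto-x$, its fixed point gives the cycle $\Gamma$. The nontrivial multipliers have modulus at most $0.15^2$.

(i) For a constant current $c=\epsilon\gamma$, let $\xi(\gamma)$ be the upward crossing of the continued cycle. The symmetry $(x,c)\mapsto(-x,-c)$ gives $\mathcal P(\xi(\gamma),\gamma)=\xi(-\gamma)$, so $\delta\xi^+=-\delta\xi$. Averaging the equation for $w$ gives
\[
m(c)=c-9\epsilon\,\frac{\Theta(\gamma)-\Theta(-\gamma)}{T(\gamma)+T(-\gamma)} .
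\]
The direction $\gamma\equiv3$ is admissible. By Eq.~\eqref{signs}, $m'(0)=1-3\,\delta\Theta/T>1$.

(ii) Take the input $I=w_\Gamma(t)$. Let $\gamma$ be the solution of $\dot\gamma=-\gamma+Z$ with $\gamma(t+T)=-\gamma(t)$. Since $|Z|\le9$, we have $|\gamma|\le9$. Also $d(\tau\gamma)/d\tau=Z$, and $Z\le-4$ for $8.4\le\tau\le\tau_T$. Therefore
\[
-\tau_T\gamma(0)=\tau_T\gamma(T)\le9+9\cdot7.4-4(\tau_T-8.4).
\]
As $\tau_T\ge111$, this gives $\gamma(0)\ge3$. For $\tau\le2.32$ we get
\[
\tau\gamma\ge3+9(1.798\ln\tau-\tau+1)\ge3,
\]
so $\gamma$ is admissible.

Because $\mathcal P$ is a contraction, we can choose $\delta\xi$ so that $\delta\xi^+=\delta\xi$. The corresponding variation satisfies $\delta x(T)+\delta T\,\dot x_\Gamma(T)=-\delta x(0)$. The vector $P(t)=\nabla\theta(x_\Gamma(t))$ solves the adjoint equation, with $P\cdot\dot x_\Gamma=1$ and $P(T)=-P(0)$. Hence
\[
\int_0^T\mathcal R\,w_\Gamma\,dt=\big[P\cdot\delta x\big]_0^T=-\delta T>0 .
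\]
The second half-period contributes the same amount. \qed

\section{Strength of Incoherence (SI) and Discontinuity Measure (DM)}\label{appB}

Following Gopal et al.\ \cite{gopal}, divide the differences $u_{j+1}-u_j$ into $M$ consecutive bins of length $n_b=N/M\ge2$. Each bin involves $n_b+1$ cells. Put $s_\mu=1$ if the time average of the root mean square difference in bin $\mu$ is below a threshold $\delta$, and $s_\mu=0$ otherwise. Then
\[
SI=1-\frac1M\sum_\mu s_\mu,\qquad DM=\frac12\sum_\mu|s_{\mu+1}-s_\mu| .
\]
A chimera has $DM=1$, and a multichimera has $DM\ge2$.

Fix $0<\delta<1/\sqrt{n_b}$, and consider the states of Theorem~\ref{main} for small $\sigma$. If all cells of a bin have the same nonzero letter, or belong to one locked cluster, their differences are $O(\sigma)$. So $s_\mu=1$.

The time average of $u_i$ is $\ell_iu_*+O(\sigma)$, where $u_*>u_c>1.4$. If two adjacent cells of a bin have different letters, the averaged root mean square therefore exceeds $1/\sqrt{n_b}$. So $s_\mu=0$. The same conclusions hold exactly for the equilibria of Theorem~\ref{static}.

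Every sequence $(s_\mu)$ is thus realized on a suitable level of $C$. Use the letter $+$ everywhere except at the interior cells of the bins that are to be incoherent. Give these cells the letter $0$ for Theorem~\ref{main}, or the letter $-$ for Theorem~\ref{static}.

For example, take $N=50$, $n_b=5$ and $\alpha=0$. The words
\[
{+}^{16}\,(0{-})^{16}\,00\qquad\text{and}\qquad{+}^{16}\,({-}{-}{+})^9\,{-}^7
\]
both lie on the level $C=0$ and have $SI=0.7$ and $DM=1$. The first gives a chimera with $18$ firing cells. The second gives a stationary chimera that is stable for all gains when $\epsilon\ge2.46$.

\end{document}
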